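\documentclass{article}

\usepackage{latexsym,amssymb,amsmath}
\title{\bf A counterexample to Robinson's conjecture on $\Psi_{1,p,G}$, and a proof for groups with Abelian Sylow $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

\medskip
For a finite group $G$ and a prime $p$, G.R. Robinson studied the generalized character $\Psi_{1,p,G}$ which counts, at each element $y$, the elements of $G$ with $p^{\prime}$-part $y$. He conjectured that it is always a character, and indeed the character of a projective module. We disprove both forms of the conjecture: for a solvable group $G$ of order $2^{4}3^{6}$, an irreducible character of degree $18$ has multiplicity $-1$ in $\Psi_{1,2,G}$.

\medskip
In the other direction, we prove the strong form of the conjecture for every prime $p$ and every finite group with Abelian Sylow $p$-subgroups, by expressing each multiplicity as a sum of dimensions. We also prove it for $p=2$ when the Sylow $2$-subgroups are dihedral or generalized quaternion. Hence the Sylow $2$-subgroup of our counterexample is as small as possible.
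\end{abstract}

\section{Notation and Introduction} %1

\medskip
Throughout, $G$ is a finite group, $p$ is a prime, and $(\mathbb{K},R,\mathbb{F})$ is a splitting $p$-modular system with $\mathbb{F}$ algebraically closed. All modules are finitely generated. We write $g_{p}$ and $g_{p^{\prime}}$ for the $p$-part and the $p^{\prime}$-part of $g \in G$. As in [8], $G_{p}$ and $G_{p^{\prime}}$ are the sets of $p$-elements and of $p$-regular elements. If $G$ acts on a set $\Omega$, then $\Omega/G$ is a set of orbit representatives. The simple $\mathbb{F}G$-modules are $V_{1} = \mathbb{F}, V_{2},\ldots ,V_{\ell}$. Their Brauer characters are $\phi_{1},\ldots,\phi_{\ell}$, and the characters of the corresponding projective indecomposable $RG$-modules are $\theta_{1},\ldots,\theta_{\ell}$.

\medskip
In [8], Robinson considered the class function given by
$$\Psi_{1,p,G}(y) = \left\{ \begin{array}{cl} |C_{G}(y)_{p}| & \mbox{if } y \in G_{p^{\prime}},\\ 0 & \mbox{otherwise.} \end{array} \right.$$
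It is a $\mathbb{Z}$-linear combination of the $\theta_{i}$ (see Sections 1 and 3 of [8]). He conjectured that it is always a character, and made the following stronger conjectures, whose names we keep.

\medskip
\noindent {\bf Conjecture B:} \emph{$\Psi_{1,p,G}$ is the character of a projective $RG$-module.}

\medskip
\noindent {\bf Conjecture A:} \emph{For every $y \in G_{p^{\prime}}$, the class function ${\rm Ind}_{C_{G}(y)}^{G}(\Psi_{1,p,C_{G}(y)})$ is the character of a projective $RG$-module.}

\medskip
Conjecture B is proved in [8] when $G = O_{p,p^{\prime},p}(G)$, when $G$ has a split $BN$-pair of characteristic $p$, and when the Sylow $p$-subgroups are cyclic, TI, or Klein $4$-groups. It is also proved there for ${\rm PSL}(2,q)$ and ${\rm SL}(2,q)$ for all $p$. For symmetric groups, $\Psi_{1,p,G}$ is a character by a theorem of Scharf [10]. Conjecture B is restated in [9], where the virtual module affording $\Psi_{1,p,G}$ is studied in connection with Alperin's weight conjecture. Related work of Schroeder [11] concerns the class function taking value $|C_{G}(y)|$ on $\pi$-elements $y$ and $0$ elsewhere.

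\medskip
Our main result is that even the weakest of these conjectures is false.

\medskip
\noindent {\bf Theorem 1.1:} \emph{There is a solvable group $G$ of order $11664 = 2^{4}3^{6}$, with an irreducible character $\chi$ of degree $18$, such that $$\langle \Psi_{1,2,G},\chi \rangle = -1.$$ Hence $\Psi_{1,2,G}$ is not a character, and Conjectures A and B both fail.}

\medskip
The group has the form $3^{1+4} \rtimes ({\rm SL}(2,3) \circ C_{4})$, and the proof is a short calculation by hand. We then enlarge the class of groups for which the conjectures are known to hold.

\medskip
\noindent {\bf Theorem 1.2:} \emph{Suppose that the Sylow $p$-subgroups of $G$ are Abelian, or that $p=2$ and they are dihedral or generalized quaternion. Then Conjectures A and B hold for $G$.}

\medskip
This contains the results of [8] on cyclic and Klein $4$ Sylow subgroups, and those on ${\rm PSL}(2,q)$ and ${\rm SL}(2,q)$. In the Abelian case the proof gives a formula for every multiplicity (Theorem 5.1), and it makes no use of the classification of finite simple groups. The next result shows that the example of Theorem 1.1 is minimal in several respects.

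\medskip
\noindent {\bf Corollary 1.3:} \emph{Suppose that Conjecture B fails for $G$ and $p$. Then the Sylow $p$-subgroups of $G$ are non-Abelian, and if $p=2$ they have order at least $16$. If $G$ is solvable, then it has Fitting length at least $3$, and it has a non-Abelian Sylow $r$-subgroup for some prime $r \neq p$.}

\medskip
The group of Theorem 1.1 has Sylow $2$-subgroups of order $16$, Fitting length $3$, and only two prime divisors. We have not decided whether the conjectures also fail for some odd prime.

\section{The multiplicities in $\Psi_{1,p,G}$}%2

\medskip
For an $\mathbb{F}G$-module $V$ with Brauer character $\phi$, set
$$\nu_{G}(V) = \frac{1}{|G|}\sum_{g \in G}\phi(g_{p^{\prime}}).$$
A $p$-regular element $y$ is the $p^{\prime}$-part of exactly $\Psi_{1,p,G}(y)$ elements of $G$. Hence $\nu_{G}(V) = \langle \phi,\Psi_{1,p,G}\rangle$, which is an integer, and
$$\Psi_{1,p,G} = \sum_{i=1}^{\ell}\nu_{G}(V_{i})\,\theta_{i}.$$
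Thus Conjecture B says that $\nu_{G}(V_{i}) \geq 0$ for every $i$ (compare Theorem 6.1 of [8]). Collecting the elements of $G$ according to their $p$-parts gives
$$\langle \phi,\Psi_{1,p,G}\rangle = \sum_{x \in G_{p}/G} \ \frac{1}{|C_{G}(x)|}\sum_{y \in C_{G}(x)_{p^{\prime}}}\phi(y). \eqno(2.1)$$
The same formula holds when $\phi$ is an ordinary character.

\medskip
We record two observations which are essentially contained in Theorem 3.2 of [8].

\medskip
\noindent {\bf Lemma 2.1:} i) \emph{If $Q$ is a normal $p$-subgroup of $G$ and Conjecture B holds for $G/Q$, then it holds for $G$.}

\medskip
\noindent ii) \emph{If $G = Q \rtimes K$, where $Q$ is a $p$-group and $K$ is a $p^{\prime}$-group, then $\nu_{G}(V) = \dim V^{K}$.}

\medskip
\noindent {\bf Proof:} The subgroup $Q$ acts trivially on each $V_{i}$, and $(gQ)_{p^{\prime}} = g_{p^{\prime}}Q$. Hence $\nu_{G}(V_{i}) = \nu_{G/Q}(V_{i})$, which proves i). For ii), we may assume that $V$ is simple, since both sides are additive on composition factors. Then $\nu_{G}(V) = \nu_{K}(V) = \dim V^{K}$.

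\section{A solvable group for which $\Psi_{1,2,G}$ is not a character}%3

\medskip
Let $W$ be a vector space over $\mathbb{F}_{3}$ with a non-degenerate alternating form $b$. We let $E(W)$ be the extraspecial $3$-group with underlying set $W \times \mathbb{F}_{3}$ and multiplication
$$(u,a)(v,c) = (u+v,\ a+c+b(u,v)).$$
A linear map $g$ of $W$ which multiplies $b$ by $m = \pm 1$ acts on $E(W)$ as the automorphism $(u,a) \mapsto (gu,ma)$.

\medskip
Let $U_{0} = \mathbb{F}_{3}^{2}$, with the determinant as its form, and let $S = {\rm SL}(2,3)$. Let $U = U_{0}\oplus U_{0}$ be the orthogonal sum, with $S$ acting diagonally. Define $j \in {\rm GL}(U)$ by
$$j(u_{1},u_{2}) = (u_{1}+u_{2},\ u_{1}-u_{2}).$$
Since $2=-1$ in $\mathbb{F}_{3}$, we have $j^{2} = -1$ and $b(ju,jv) = -b(u,v)$. Also $j$ commutes with $S$. Hence $\Gamma = S \cup Sj$ is a group of order $48$. We set
$$E = E(U), \qquad Z = Z(E), \qquad N = E \rtimes S, \qquad G = E \rtimes \Gamma .$$
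Then $G$ is solvable of order $3^{5}\cdot 48 = 11664$. The subgroup $N$ has index $2$ and centralizes $Z$, while $j$ inverts $Z$. We identify $Z$ with $\mathbb{F}_{3}$, and fix a non-trivial linear character $\lambda$ of $Z$.

\medskip
The character in the next lemma is a Weil character. The method used to find its values is standard (see Isaacs [5]).

\medskip
\noindent {\bf Lemma 3.1:} \emph{The group $N$ has an irreducible character $\omega$ of degree $9$ such that:}

\medskip
\noindent i) \emph{$\omega$ vanishes on $E \setminus Z$, and $\omega(zh) = \lambda(z)\omega(h)$ for $z \in Z$ and $h \in N$;}

\medskip
\noindent ii) \emph{$\omega(y) = -3$ for every element $y \in S$ of order $3$.}

\medskip
\noindent {\bf Proof:} The group $E(U_{0})$ has a unique irreducible character lying over $\lambda$. It has degree $3$ and vanishes off the centre. It is $S$-invariant, and $S$ has trivial Schur multiplier because its Sylow subgroups are cyclic or quaternion. Hence it extends to $E(U_{0}) \rtimes S$ (Theorem 11.7 of [6]). Let $\rho$ be a representation affording an extension.

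\medskip
The nine matrices $\rho(u,0)$ form a basis of $M_{3}(\mathbb{C})$, and $S$ permutes them by conjugation as it permutes $U_{0}$. Fix $y \in S$ of order $3$. Then
$$|{\rm tr}\, \rho(y)|^{2} = |C_{U_{0}}(y)| = 3,$$
so the eigenvalues of $\rho(y)$ are neither all equal nor all distinct. As $y$ generates $S$ modulo $S^{\prime}$, we may multiply $\rho$ by a linear character of $S$ and assume that the simple eigenvalue is $1$. Then ${\rm tr}\,\rho(y) = 1+2\zeta = \pm\sqrt{-3}$, where $\zeta$ is a primitive cube root of unity. Every element of order $3$ in $S$ is conjugate to $y$ or to $y^{-1}$, so each of them has trace $\pm\sqrt{-3}$.

\medskip
Now the formula
$$((u_{1},u_{2}),a)\,s \ \longmapsto \ \lambda(a)\,\rho((u_{1},0)s)\otimes \rho((u_{2},0)s) \qquad (s \in S)$$
defines a representation of $N$. Its character $\omega$ satisfies i), so it is irreducible on $E$. At an element of order $3$ in $S$ it takes the value $(\pm\sqrt{-3})^{2} = -3$.

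\medskip
\noindent {\bf Proof of Theorem 1.1:} Let $\chi = {\rm Ind}_{N}^{G}(\omega)$. Since $j$ inverts $Z$, we have $\omega^{j} \neq \omega$. Hence $\chi$ is irreducible of degree $18$, and it agrees with $\omega+\omega^{j}$ on $N$. Every $2$-regular element of $G$ lies in $N$. We evaluate (2.1) for $\chi$.

\medskip
Let $Q = O_{2}(S)$, a quaternion group of order $8$. Then $Q \cup Qj$ is a Sylow $2$-subgroup of $G$. Two elements of $\Gamma$ are conjugate in $G$ only if they are conjugate in $\Gamma$, and $C_{G}(x) = C_{E}(x)C_{\Gamma}(x)$ for $x \in \Gamma$. The coset $Qj$ consists of the central elements $j$ and $-j$ of $\Gamma$, together with the six elements $sj$ for which $s \in Q$ has order $4$. These six form a single class of $\Gamma$. So there are three cases to consider.

\medskip
\noindent {\bf Case 1:} $x \in Q$. Here $Z \leq C_{G}(x)$, and multiplication by an element of $Z$ permutes the $2$-regular elements of $C_{G}(x)$. By Lemma 3.1 i), the sums of $\omega$ and of $\omega^{j}$ over these elements are both zero. These classes contribute $0$.

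\medskip
\noindent {\bf Case 2:} $x = j$ or $x=-j$. Since $x^{2} = -1$ on $U$ and $x$ inverts $Z$, we have $C_{E}(x) = 1$, so that $C_{G}(x) = \Gamma$. The $2$-regular elements of $\Gamma$ are the identity and the eight elements $y \in S$ of order $3$. As $j$ centralizes $y$, we have $\chi(y) = 2\omega(y) = -6$. Each of these two classes contributes
$$\frac{18 - 8\cdot 6}{48} = -\frac{5}{8}.$$

\medskip
\noindent {\bf Case 3:} $x = sj$, where $s \in Q$ has order $4$. Then $x^{2} = s^{2}j^{2} = 1$ and $|C_{\Gamma}(x)| = 48/6 = 8$. Since $x$ multiplies $b$ by $-1$, both of its eigenspaces on $U$ are totally isotropic, so both have dimension $2$. Hence $C_{E}(x)$ has order $9$ and meets $Z$ trivially. Thus $|C_{G}(x)| = 72$, and the $2$-regular elements of $C_{G}(x)$ are the elements of $C_{E}(x)$. The character $\chi$ vanishes at all of these except the identity. This class contributes $18/72 = 1/4$.

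\medskip
Therefore
$$\langle \chi,\Psi_{1,2,G}\rangle = -\frac{5}{8}-\frac{5}{8}+\frac{1}{4} = -1.$$

\medskip
\noindent {\bf Corollary 3.2:} i) \emph{Multiplicities in $\Psi_{1,2,H}$ are not bounded below as $H$ runs over the solvable groups.}

\medskip
\noindent ii) \emph{The generalized character $\Psi_{1,\pi,H}$ of Section 8 of [8] need not be a character, even when $H$ is solvable.}

\medskip
\noindent {\bf Proof:} Let $D$ be a $2$-group with an irreducible character $\delta$. Then $\Psi_{1,2,G\times D}$ is the outer product of $\Psi_{1,2,G}$ with the regular character of $D$, so it contains $\chi \times \delta$ with multiplicity $-\delta(1)$. This proves i). For ii), we have $\Psi_{1,\pi,G} = \Psi_{1,2,G}$ whenever $2 \in \pi$ and $3 \notin \pi$.

\medskip
\noindent {\bf Remark 3.3:} The restriction of $\chi$ to $E$ is the sum of two irreducible characters which are interchanged by $j$. So $\chi$ restricts to an irreducible Brauer character $\phi_{i}$ for the prime $2$, and $\theta_{i}$ has coefficient $-1$ in $\Psi_{1,2,G}$. Note also that $G = O_{2^{\prime},2,2^{\prime}}(G)$, whereas Conjecture B holds for all groups $H$ with $H = O_{2,2^{\prime},2}(H)$ by Remark 3.3 of [8].

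\section{A local construction for modules}%4

\medskip
We now prepare for the Abelian case of Theorem 1.2. We use Green's indecomposability theorem, Higman's criterion and Rosenberg's lemma, all of which may be found in [1] or [12]. For a finite group $H$ and an $\mathbb{F}H$-module $W$, put
$$\tau_{H}(W) = \dim \Big(\sum_{h \in H}h\Big)W .$$
This is the multiplicity of the projective cover of $\mathbb{F}$ as a summand of $W$. It is additive on direct sums, and $\tau_{H}({\rm Ind}_{L}^{H}(W)) = \tau_{L}(W)$ for any module $W$ of a subgroup $L$.

\medskip
Let $V$ be an $\mathbb{F}G$-module and let $A$ be an Abelian $p$-subgroup of $G$. Let $\mathcal{E}_{A} = {\rm End}_{\mathbb{F}A}(V)$, let $J_{A}$ be its radical, and let $I_{A}$ be the ideal $\sum_{B<A}{\rm Tr}_{B}^{A}(\mathcal{E}_{B})$. We define
$${\rm gr}_{A}V = \bigoplus_{i \geq 0} J_{A}^{i}V/J_{A}^{i+1}V, \qquad V\{A\} = {\rm gr}_{A}V \,/\, I_{A}\,{\rm gr}_{A}V .$$
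Both are semisimple $\mathcal{E}_{A}$-modules. The group $N_{G}(A)$ acts on both, because it normalizes $J_{A}$ and $I_{A}$. The elements of $C_{G}(A)$ act through their images in $\mathcal{E}_{A}$. For $a \in A$, the element $a-1$ of $\mathcal{E}_{A}$ is central and nilpotent, so it lies in $J_{A}$. Hence $V\{A\}$ is an $\mathbb{F}[N_{G}(A)/A]$-module. The construction commutes with restriction to subgroups containing $A$.

\medskip
The simple summands of $V\{A\}$ are Puig's multiplicity modules for the local points of $A$ on ${\rm End}_{\mathbb{F}}(V)$, and Lemma 4.2 below is a form of the Puig correspondence (see [12]). We give a direct proof, since we have to keep track of the action of a $p^{\prime}$-group.

\medskip
Suppose now that $G$ has Abelian Sylow $p$-subgroups. Let $\mathcal{P}(G)$ be the set of pairs $(A,X)$ in which $A$ is a $p$-subgroup of $G$ and $X = xA$ for some $p$-element $x$ of $C_{G}(A)$. The group $G$ acts on $\mathcal{P}(G)$ by conjugation, and the stabilizer $G_{A,X}$ of $(A,X)$ contains $A$. We define the non-negative integer
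$$\mu_{G}(V) = \sum_{(A,X) \in \mathcal{P}(G)/G}\tau_{G_{A,X}/A}(V\{A\}).$$

\medskip
For the rest of this section, $H = Q \rtimes K$, where $Q$ is an Abelian $p$-group and $K$ is a cyclic $p^{\prime}$-group, and $V$ is an $\mathbb{F}H$-module. Our aim is to show that $\mu_{H}(V) = \nu_{H}(V)$. We write $K_{A} = N_{K}(A)$ for $A \leq Q$.

\medskip
\noindent {\bf Lemma 4.1:} \emph{There are $\mathbb{F}A$-submodules $W_{A}$ of $V$, one for each $A \leq Q$, such that:}

\medskip
\noindent i) \emph{$kW_{A} = W_{kAk^{-1}}$ for all $k \in K$;}

\medskip
\noindent ii) \emph{every indecomposable summand of $W_{A}$ has vertex $A$;}

\medskip
\noindent iii) \emph{$V = \bigoplus_{A \leq Q}\ \bigoplus_{uA \in Q/A} uW_{A}$.}

\medskip
\noindent {\bf Proof:} We may assume that $V$ is indecomposable, with vertex $A \leq Q$ and source $T$. Let $L = \langle y \rangle$, of order $n$, be the stabilizer in $K_{A}$ of the isomorphism type of $T$.

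\medskip
The module $T$ extends to $AL$. Indeed, there is an invertible linear map $t$ of $T$ such that $tat^{-1}$ acts as $yay^{-1}$ for all $a \in A$. Then $t^{n}$ is a unit of the local algebra ${\rm End}_{\mathbb{F}A}(T)$. As $p \nmid n$, it has an $n$-th root $s$ in $\mathbb{F}[t^{n}]$, and we may let $y$ act as $ts^{-1}$. It follows that ${\rm Ind}_{A}^{AL}(T)$ is a direct sum of extensions of $T$. So $V$ is a summand of $V^{\prime} = {\rm Ind}_{AL}^{H}(T^{\prime})$ for some extension $T^{\prime}$ of $T$.

\medskip
The restriction of $V^{\prime}$ to $Q$ is the direct sum of the modules ${\rm Ind}_{kAk^{-1}}^{Q}({}^{k}T)$, for $kL \in K/L$. These are indecomposable by Green's theorem. They are pairwise non-isomorphic, since an indecomposable module for the Abelian group $Q$ has a unique vertex and a unique source. As $K$ permutes them transitively, $V^{\prime}$ is indecomposable, and $V \cong V^{\prime}$. For $B \leq Q$, we take $W_{B}$ to be the sum of the subspaces $k \otimes T^{\prime}$ with $k \in K$ and $kAk^{-1} = B$.

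\medskip
\noindent {\bf Lemma 4.2:} \emph{Let $A \leq Q$, and let $\sigma = \sum_{uA \in Q/A}u$. Then $\sigma V\{A\} \cong W_{A}$ as $\mathbb{F}K_{A}$-modules.}

\medskip
\noindent {\bf Proof:} Write $M = V\{A\}$. For $B \leq Q$, let $e_{B}$ be the projection of $V$ onto $W_{B}$ given by Lemma 4.1 iii). It commutes with $B$ and with $K_{B}$. The elements $\epsilon_{B} = {\rm Tr}_{B}^{Q}(e_{B})$ are orthogonal idempotents of $\mathcal{E}_{Q} \subseteq \mathcal{E}_{A}$ with sum $1$. Hence $\sigma M = \bigoplus_{B}\sigma\epsilon_{B}M$.

\medskip
If $A \not\leq B$, then $\epsilon_{B} \in I_{A}$ by the Mackey formula, so $\epsilon_{B}M = 0$. If $A \leq B$, then the conjugates $ue_{B}u^{-1}$, for $uB \in Q/B$, are orthogonal idempotents of $\mathcal{E}_{A}$. So in this case
$$\epsilon_{B}M = \bigoplus_{uB \in Q/B}ue_{B}M. \eqno(4.1)$$

\medskip
Suppose that $A<B$. We claim that $\sigma_{B} = \sum_{vA \in B/A}v$ annihilates $e_{B}M$, so that $\sigma\epsilon_{B}M = 0$. Otherwise there is a simple $\mathcal{E}_{A}$-module $D$ with $\sigma_{B}e_{B}D \neq 0$. Then $e_{B}D$ has a non-zero free $\mathbb{F}[B/A]$-summand. Hence ${\rm Tr}_{A}^{B}(\alpha)$ is a non-zero idempotent for some $\alpha \in {\rm End}_{\mathbb{F}}(e_{B}D)$. The map $\mathcal{E}_{A} \to {\rm End}_{\mathbb{F}}(D)$ is surjective and commutes with conjugation by $B$. So $\alpha$ lifts to an element $\beta$ of $e_{B}\mathcal{E}_{A}e_{B} = {\rm End}_{\mathbb{F}A}(W_{B})$, and ${\rm Tr}_{A}^{B}(\beta)$ is not nilpotent. The ideal ${\rm Tr}_{A}^{B}({\rm End}_{\mathbb{F}A}(W_{B}))$ of ${\rm End}_{\mathbb{F}B}(W_{B})$ therefore contains a non-zero idempotent. By Higman's criterion, $W_{B}$ has a non-zero relatively $A$-projective summand, contrary to Lemma 4.1 ii).

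\medskip
Thus $\sigma M = \sigma\epsilon_{A}M$. By (4.1), multiplication by $\sigma$ is an $\mathbb{F}K_{A}$-isomorphism from $e_{A}M$ onto $\sigma M$. It remains to identify $e_{A}M$.

\medskip
By Lemma 4.1 ii), Rosenberg's lemma and Higman's criterion, the ideal $e_{A}I_{A}e_{A}$ of ${\rm End}_{\mathbb{F}A}(W_{A})$ contains no non-zero idempotent. It is therefore contained in $J_{A}$. The image of $I_{A}$ in $\mathcal{E}_{A}/J_{A}$ is generated by a central idempotent, so $e_{A}I_{A} \subseteq J_{A}$. Hence $e_{A}M \cong e_{A}\,{\rm gr}_{A}V$. This is the direct sum of the successive quotients of the $K_{A}$-stable filtration of $W_{A}$ by the subspaces $e_{A}J_{A}^{i}V$. By Maschke's theorem, it is isomorphic to $W_{A}$.

\medskip
\noindent {\bf Corollary 4.3:} \emph{We have $\mu_{H}(V) = \nu_{H}(V)$.}

\medskip
\noindent {\bf Proof:} Here $\mathcal{P}(H)$ consists of the pairs $(A,uA)$ with $A \leq Q$ and $u \in Q$, and $Q$ fixes each of them. So $H_{A,X} = QK_{A,X}$, where $K_{A,X} = K \cap H_{A,X}$. By Lemma 4.2,
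$$\tau_{H_{A,X}/A}(V\{A\}) = \dim (\sigma V\{A\})^{K_{A,X}} = \dim (W_{A})^{K_{A,X}}.$$
By coprime action, we may write $X = uA$ with $u$ centralized by $K_{A,X}$. The last dimension is then that of $(uW_{A})^{K_{A,X}}$. Now $K$ permutes the summands $uW_{A}$ in Lemma 4.1 iii) as it permutes the pairs $(A,uA)$. Summing over the orbits gives $\mu_{H}(V) = \dim V^{K}$, which is $\nu_{H}(V)$ by Lemma 2.1 ii).

\section{Groups with Abelian Sylow $p$-subgroups}%5

\medskip
A group is \emph{hypoelementary} if it is an extension of a normal $p$-subgroup by a cyclic $p^{\prime}$-group. We use the following theorem of Conlon ([3]; see also Chapter 5 of [1]): \emph{if $Y$ and $Y^{\prime}$ are finite $G$-sets with $|Y^{L}| = |(Y^{\prime})^{L}|$ for every hypoelementary subgroup $L$ of $G$, then $\mathbb{F}Y \cong \mathbb{F}Y^{\prime}$ as $\mathbb{F}G$-modules.}

\medskip
\noindent {\bf Theorem 5.1:} \emph{Suppose that $G$ has Abelian Sylow $p$-subgroups. Then for every $\mathbb{F}G$-module $V$ we have
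$$\nu_{G}(V) = \sum_{(A,X) \in \mathcal{P}(G)/G}\tau_{G_{A,X}/A}(V\{A\}).$$
In particular, Conjecture B holds for $G$.}

\medskip
\noindent {\bf Proof:} Let $\phi$ be the Brauer character of $V$. For a finite $G$-set $Y$, define
$$\nu(Y) = \frac{1}{|G|}\sum_{g \in G}|Y^{g}|\,\phi(g_{p^{\prime}}), \qquad \mu(Y) = \sum_{(A,X) \in \mathcal{P}(G)/G}\tau_{G_{A,X}/A}\left(\mathbb{F}[Y^{X}]\otimes V\{A\}\right).$$
Here $Y^{X}$ is the set of fixed points of the $p$-group $\langle X \rangle$. This group contains $A$ and is normalized by $G_{A,X}$. Both functions are additive on disjoint unions.

\medskip
Let $H \leq G$. Frobenius reciprocity gives $\nu(G/H) = \nu_{H}(V)$. We also have $\mu(G/H) = \mu_{H}(V)$. To see this, decompose $Y^{X}$ into $G_{A,X}$-orbits. Then $\mathbb{F}[Y^{X}]\otimes V\{A\}$ becomes a direct sum of modules induced from point stabilizers. So $\mu(Y)$ is the sum of the numbers $\tau_{G_{A,X,\eta}/A}(V\{A\})$ over the $G$-orbits of triples $(A,X,\eta)$ with $\eta \in Y^{X}$, where $G_{A,X,\eta}$ is the stabilizer of the triple. When $Y = G/H$, we may take $\eta$ to be the coset $H$. These orbits then correspond to the $H$-orbits on $\mathcal{P}(H)$, and the stabilizers are the groups $H_{A,X}$, as required.

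\medskip
Let $H$ and $L$ run over representatives for the conjugacy classes of hypoelementary subgroups, in increasing order of size. The matrix with entries $|(G/H)^{L}|$ is triangular with non-zero diagonal, so it is invertible over $\mathbb{Q}$. Hence there are a positive integer $m$ and $G$-sets $Y_{1}$ and $Y_{2}$, all of whose point stabilizers are hypoelementary, such that
$$m + |Y_{1}^{L}| = |Y_{2}^{L}|$$
for every hypoelementary subgroup $L$. Let $Y_{0}$ be the disjoint union of $Y_{1}$ with $m$ fixed points.

\medskip
Cyclic groups are hypoelementary, so $\nu(Y_{0}) = \nu(Y_{2})$. Next, let $(A,X) \in \mathcal{P}(G)$, and let $L$ be a hypoelementary subgroup of $G_{A,X}$. Then $\langle X \rangle L$ is hypoelementary, so $L$ has equally many fixed points on $Y_{0}^{X}$ and on $Y_{2}^{X}$. Conlon's theorem, applied to $G_{A,X}$, gives $\mathbb{F}[Y_{0}^{X}] \cong \mathbb{F}[Y_{2}^{X}]$. Hence $\mu(Y_{0}) = \mu(Y_{2})$.

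\medskip
By Corollary 4.3, the functions $\mu$ and $\nu$ agree on $Y_{1}$ and on $Y_{2}$. Therefore
$$m\,\nu_{G}(V) = \nu(Y_{2})-\nu(Y_{1}) = \mu(Y_{2})-\mu(Y_{1}) = m\,\mu_{G}(V),$$
and the proof is complete.

\medskip
\noindent {\bf Remark 5.2:} When $V = \mathbb{F}$, each $V\{A\}$ is the trivial module. A pair $(A,X)$ then contributes only if $G_{A,X}/A$ is a $p^{\prime}$-group, which forces $A = X$ to be a Sylow $p$-subgroup. So the formula gives $\nu_{G}(\mathbb{F}) = 1$, in agreement with Remark 3.1 of [8].

\section{When $p=2$ and the Sylow $2$-subgroups are dihedral or generalized quaternion}%6

\medskip
The next proof combines the method of Section 7 of [8] with a bound for the term $x=1$ of (2.1).

\medskip
\noindent {\bf Theorem 6.1:} \emph{Conjecture B holds for $p=2$ if $G$ has dihedral Sylow $2$-subgroups.}

\medskip
\noindent {\bf Proof:} By Theorem 5.1, we may assume that the Sylow $2$-subgroups have order $4m \geq 8$. For every $2$-element $x \neq 1$, the group $C_{G}(x)$ has a normal $2$-complement $O_{x}$ (a standard fact, also used in Corollary 7.2 of [8]). So the term of (2.1) belonging to $x$ is
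$$\frac{\dim (V_{i})^{O_{x}}}{|C_{G}(x)|_{2}} \geq 0$$
when $\phi = \phi_{i}$. The term belonging to $x=1$ is the $(i,1)$-entry of the inverse of the Cartan matrix. It is positive if $i=1$, and it is zero if $\phi_{i}$ lies outside the principal block.

\medskip
By Erdmann's classification [4] (see also Theorem 2.2 of [2]), a block with dihedral defect groups of order $4m$ and more than one simple module has, up to ordering, one of the Cartan matrices
$$\begin{pmatrix} 4m&2m\\2m&m+1\end{pmatrix}, \qquad \begin{pmatrix} 4&2\\2&m+1\end{pmatrix},$$
$$\begin{pmatrix} 4m&2m&2m\\2m&m+1&m\\2m&m&m+1\end{pmatrix}, \quad \begin{pmatrix} 4&2&2\\2&m+1&1\\2&1&2\end{pmatrix}, \quad \begin{pmatrix} 2&1&1\\1&m+1&m\\1&m&m+1\end{pmatrix}.$$
Each has determinant $4m$, and every off-diagonal cofactor is one of $0$, $-1$, $-2$, $1-2m$, $-2m$. So the term belonging to $x=1$ is always at least $-\frac{1}{2}$. Hence the integer $\nu_{G}(V_{i})$ is non-negative.

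\medskip
\noindent {\bf Corollary 6.2:} \emph{Conjecture B holds for $p=2$ if $G$ has generalized quaternion Sylow $2$-subgroups.}

\medskip
\noindent {\bf Proof:} Let $z$ be an involution of $G$ and let $H = C_{G}(z)$. The Sylow $2$-subgroups of $H/\langle z \rangle$ are dihedral or Klein $4$-groups. So Conjecture B holds for $H$, by Theorem 6.1 and Lemma 2.1 i). Suppose that $H < G$. Since $z$ is the only involution of $H$, the subgroup $H$ is strongly $2$-embedded in $G$. Theorem 9.3 of [8] states that Conjecture B passes from a strongly $p$-embedded subgroup to the whole group, and the result follows.

\medskip
\noindent {\bf Proof of Theorem 1.2:} Conjecture B follows from Theorem 5.1, Theorem 6.1 and Corollary 6.2. The hypothesis is inherited by subgroups, so Conjecture B holds for each $C_{G}(y)$. Induction preserves projectivity, so Conjecture A holds for $G$.

\section{Further restrictions on counterexamples}%7

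\medskip
We finish with another source of non-negativity. It rests on the familiar description of a higher Frobenius--Schur indicator as the trace of a cyclic shift on the invariants of a tensor power (see, for example, [7]).

\medskip
\noindent {\bf Theorem 7.1:} \emph{If $V$ is a direct summand of a permutation $\mathbb{F}G$-module, then $\nu_{G}(V) \geq 0$.}

\medskip
\noindent {\bf Proof:} Lift $V$ to a direct summand $L$ of a permutation module $RY$, and let $\xi$ be the character of $L$. Choose a power $q$ of $p$ such that $g^{q} = g_{p^{\prime}}$ for all $g \in G$. Let $C = \langle c \rangle$, of order $q$, permute the factors of $L^{\otimes q}$ cyclically. The trace of $gc$ on $L^{\otimes q}$ is $\xi(g^{q})$. So the trace of $c$ on $(L^{\otimes q})^{G}$ is $\nu_{G}(V)$.

\medskip
Now $(L^{\otimes q})^{G}$ is a direct summand of the $RC$-module $(R[Y^{q}])^{G}$. The latter has a basis of orbit sums which is permuted by $C$. Since $C$ is a $p$-group, every direct summand of a permutation $RC$-module is a permutation module. Hence the trace is non-negative.

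\medskip
\noindent {\bf Corollary 7.2:} \emph{Conjecture B holds if $G$ is solvable and has Abelian Sylow $r$-subgroups for all primes $r \neq p$.}

\medskip
\noindent {\bf Proof:} A simple $\mathbb{F}G$-module $V$ is induced from a primitive simple module $W$ of some subgroup $H$. Let $\overline{H}$ be the image of $H$ in ${\rm GL}(W)$. Then $O_{p}(\overline{H}) = 1$, so the Fitting subgroup of $\overline{H}$ is Abelian. By Clifford's theorem and primitivity it consists of scalars. It also contains its centralizer, so $\overline{H}$ is a $p^{\prime}$-group of scalars. Hence $W$ is a summand of the permutation $\mathbb{F}H$-module $\mathbb{F}\overline{H}$, and Theorem 7.1 applies to $V$.

\medskip
\noindent {\bf Proof of Corollary 1.3:} A group of order dividing $8$ is Abelian, dihedral or quaternion, so the assertions about Sylow $p$-subgroups follow from Theorem 1.2. A group of Fitting length at most $2$ satisfies $G = O_{p,p^{\prime},p}(G)$, so it satisfies Conjecture B by Remark 3.3 of [8]. The last assertion is Corollary 7.2.

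\medskip
\noindent {\bf Remark 7.3:} Two questions remain. The construction of Section 3 depends on the quaternion group and on a map which multiplies the form by $-1$, and we have found no analogue for odd $p$. So for odd $p$, Conjecture B is still open for groups with non-Abelian Sylow $p$-subgroups in general. Also, our example does not decide whether the truncated conjugation character $\Lambda_{c,\pi,G}$ of [8] is always a character (Conjecture 3.5 of [11]), since that is known to be true for solvable groups.

\medskip
\begin{center} {\bf References} \end{center}
\noindent [1] Benson, D.J., \emph{Representations and Cohomology I}, Cambridge University Press, (1991).

\medskip
\noindent [2] Benson, D.J. and Sambale, B., \emph{Finite dimensional algebras not arising as blocks of group algebras}, arXiv:2301.10537.

\medskip
\noindent [3] Conlon, S.B., \emph{Decompositions induced from the Burnside algebra}, Journal of Algebra, {\bf 10}, (1968), 102-122.

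\medskip
\noindent [4] Erdmann, K., \emph{Blocks of Tame Representation Type and Related Algebras}, Lecture Notes in Mathematics, {\bf 1428}, Springer, (1990).

\medskip
\noindent [5] Isaacs, I.M., \emph{Characters of solvable and symplectic groups}, American Journal of Mathematics, {\bf 95}, (1973), 594-635.

\medskip
\noindent [6] Isaacs, I.M., \emph{Character Theory of Finite Groups}, Academic Press, (1976).

\medskip
\noindent [7] Kashina, Y., Sommerh\"auser, Y. and Zhu, Y., \emph{On higher Frobenius--Schur indicators}, Memoirs of the American Mathematical Society, {\bf 181}, (2006).

\medskip
\noindent [8] Robinson, G.R., \emph{A generalized character related to the $p$-local structure and representation theory of a finite group}, arXiv:2505.03976.

\medskip
\noindent [9] Robinson, G.R., \emph{Elements of the Green ring related to Alperin's weight conjecture}, arXiv:2610.27988.

\medskip
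\noindent [10] Scharf, T., \emph{Die Wurzelanzahlfunktion in symmetrischen Gruppen}, Journal of Algebra, {\bf 139}, (1991), 446-457.

\medskip
\noindent [11] Schroeder, C.A., \emph{Refining invariants of finite groups with class functions}, arXiv:2609.26464.

\medskip
\noindent [12] Th\'evenaz, J., \emph{$G$-Algebras and Modular Representation Theory}, Oxford University Press, (1995).

\end{document}
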